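\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{algo}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}

\title{Multilevel Monte Carlo for invariant measures\\ without a contracting coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multilevel Monte Carlo (MLMC) methods for invariant measures keep a fine and a coarse path together over long times, either by a contracting coupling or by a change of measure. We show that neither is needed. Suppose that a Markov process has a spectral gap in the Lipschitz norm and can be simulated on finite time intervals with strong order $p$. Then its stationary expectations can be computed with root mean square error $\eps$ at cost $\mathcal{O}(\eps^{-\max\{2,1/p\}}|\log\eps|^{c})$, at whatever exponential rate paths separate. The state space is arbitrary, and no ellipticity, density or differentiability is assumed. For $p\ge1/2$, a variant has cost $\eps^{-2-\delta}$ times a polynomial in the mixing time. The results apply to degenerate diffusions and to stochastic gradient Langevin dynamics with non-concave potentials. Among algorithms that use the simulator as a black box, we prove that the exponent of $\eps$ is optimal and that a power of $|\log\eps|$ cannot in general be avoided. We also determine the optimal exponents under two weaker forms of mixing.
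\end{abstract}

\section{Introduction}

Let $\pi$ be the invariant measure of an ergodic Markov process. We want to compute
\begin{equation}\label{eq:target}
\pi(g)=\int g(x)\,\pi(dx)
\end{equation}
with root mean square error (RMSE) $\eps$, when the process can only be simulated approximately. The main example is the stochastic differential equation (SDE)
\begin{equation}\label{eq:sde}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t .
\end{equation}
Averaging along a discretisation of weak order one costs $\mathcal O(\eps^{-3})$. On a fixed interval $[0,T]$, MLMC \cite{Giles} reduces this to $\eps^{-2}$, up to logarithms. Its variance bounds, however, contain a factor $e^{2\Lambda T}$, where $\Lambda$ is the rate at which nearby paths can separate. If the process mixes at rate $\lambda$, then \eqref{eq:target} requires $T\approx\lambda^{-1}|\log\eps|$, and this factor becomes a power of $1/\eps$ that may be arbitrarily large.

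Giles, Majka, Szpruch, Vollmer and Zygalakis \cite{GMSVZ} removed the factor for the Langevin equation with a strongly concave potential, where paths driven by the same noise approach each other. They obtained the cost $\mathcal O(\eps^{-2})$, and $\mathcal O(\eps^{-2}|\log\eps|^3)$ for stochastic gradient Langevin dynamics (SGLD). Contraction, confluence or coalescence of simulated paths also underlies \cite{ARV,EP,GR,PP}. This is a much stronger requirement than mixing. A chaotic system may forget its initial law quickly while its paths keep separating.

Two approaches go beyond global contractivity. Majka, Mijatovi\'c and Szpruch \cite{MMS} use a reflection-type coupling for drifts that are contractive at infinity, and reach the cost $\mathcal O(\eps^{-5/2}|\log\eps|)$. Fang and Giles \cite{FG} join the two paths by a spring, correct for it with a Girsanov weight, and reach $\mathcal O(\eps^{-2}|\log\eps|^2)$. Both results concern additive Gaussian noise of full rank, and both constructions use the noise to steer one path towards the other. By contrast, the \emph{bias} of a scheme is known to be controlled uniformly in time by a Wasserstein spectral gap and a finite time error estimate alone \cite{GHM,HM}. The question we answer is whether this information is also enough for MLMC.

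The answer is yes. Let $Y$ and $Y'$ be fine and coarse states at an intermediate time, and let $u$ be the conditional expectation of the final value of $g$. The difference $u(Y)-u(Y')$ is small by mixing, even if paths continued from $Y$ and $Y'$ separate. We therefore stop the coupled pair early and estimate this difference by launching many continuations. It would be too expensive to run these at the fine level, so they are themselves multilevel estimators of the same kind. The stopping times can be spaced geometrically, and the recursion then has depth only $\mathcal O(\log T)$.

Splitting paths to approximate a conditional expectation is classical. Within MLMC it was used for exit times by Giles and Bernal \cite{GB}, and for discontinuous payoffs, with repeated branching, by Giles and Haji-Ali \cite{GH}. In those works the branches stay on the level of their parent. We choose levels at random as in Rhee and Glynn \cite{RG}, and the recursive use of multilevel estimators is familiar from multilevel Picard methods \cite{EHJK}. To our knowledge, these tools have not previously been used to replace contraction.

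Our results are the following.
\begin{enumerate}
\item Under a Lipschitz spectral gap, the finite time MLMC complexity carries over to invariant measures, up to a power of $|\log\eps|$, on any state space (Theorem \ref{th:main}).
\item For schemes of strong order at least $1/2$ and every $\delta>0$, the cost can be made $\eps^{-2-\delta}$ times a polynomial in the time horizon whose degree depends only on $\delta$ (Theorem \ref{th:poly}).
\item These bounds cover the Euler scheme with degenerate multiplicative noise, and SGLD with a fixed batch size and a non-concave potential (Sections \ref{sec:ex} and \ref{sec:sgld}).
\item For black-box algorithms we find the exact exponent of $1/\eps$ under each of three mixing hypotheses (Theorem \ref{th:exp}). We also show that the logarithmic loss is real (Theorem \ref{th:log}).
\end{enumerate}
The results are asymptotic. The power of the logarithm may be large, and we do not claim to improve the bounds of \cite{FG,GMSVZ} in the cases that they cover.

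Section \ref{sec:prel} contains the assumptions and two rules for combining estimators. The algorithm is described and analysed in Section \ref{sec:alg}. Sections \ref{sec:ex} and \ref{sec:sgld} give the applications, and Section \ref{sec:lower} the lower bounds.

\section{Preliminaries}\label{sec:prel}

\subsection{MLMC on a finite time interval}\label{sec:finite}

Let $(E,\rho)$ be a Polish metric space and let $\xi_1,\xi_2,\dots$ be i.i.d.\ random inputs. For $\ell\in\N_0\cup\{\infty\}$ let $\Phi_\ell$ be a measurable map, and set
\[
X^\ell_0(x)=x,\qquad X^\ell_{t+1}(x)=\Phi_\ell(X^\ell_t(x),\xi_{t+1}),\qquad t\in\N_0 .
\]
Here $X=X^\infty$ is the exact process at integer times, and $X^\ell$ is its approximation on level $\ell$. For \eqref{eq:sde}, the input $\xi_t$ is a Brownian path over one unit of time, and $\Phi_\ell$ takes steps of size $h_\ell=h_02^{-\ell}$. Let $P_\ell$ be the transition kernel of $X^\ell$, let $P=P_\infty$ have invariant measure $\pi$, and put
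\[
u_t=P^tg,\qquad v^\ell_t=P_\ell^tg .
\]
An evaluation of $\Phi_\ell$ costs $2^\ell$. An evaluation of $g$, or a draw of an auxiliary discrete random variable, costs one. All costs are expected costs. We fix a starting point $x_0$ and write $\|\cdot\|$ for the $L^2$ norm of a random variable.

\begin{assumption}\label{as:scheme}
There are constants $A\ge1$ and $\Lambda,p>0$, and a measurable $V:E\to[1,\infty)$, such that for all $x,y\in E$, $t\in\N$ and $\ell\le\infty$:
\begin{itemize}
\item[\textbf{H0}] $\|V(X^\ell_t(x))\|\le AV(x)$, \ $|g|\le AV$ \ and \ $\Lip(g)\le A$;
\item[\textbf{H1}] $\|\rho(X^\ell_t(x),X_t(x))\|\le Ae^{\Lambda t}2^{-p\ell}V(x)$;
\item[\textbf{H2}] $\|\rho(X^\ell_t(x),X^\ell_t(y))\|\le Ae^{\Lambda t}\rho(x,y)$.
\end{itemize}
\end{assumption}

Conditions \textbf{H1} and \textbf{H2} are what Gronwall's lemma gives, and they allow exponential separation. Up to a change of $A$, it is enough to check \textbf{H1} for $t=1$: replace the exact steps by approximate ones, one at a time, and use \textbf{H0} and \textbf{H2}. Throughout, $C$ and $c$ denote positive constants that depend only on the constants in the hypotheses and may change from line to line.

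The efficiency of an estimator is measured by the product of its second moment and its cost.

\begin{definition}
An \emph{$(M,B)$-estimator} of $F:E\to\R$, where $B\ge1$, is a procedure which, given any $x$, returns at cost at most $B$ a random variable $Z$ with $\E Z=F(x)$ and $\E Z^2\le MV(x)^2$. The \emph{price} $\Q(F)$ is the infimum of $\sqrt{MB}$ over all such estimators.
\end{definition}

Every upper bound on a price below comes from an explicit estimator. For $\nu>0$, the \emph{$\nu$-average} of a random variable $Z$ is $\nu^{-1}\sum_{i=1}^NZ^{(i)}$, where the $Z^{(i)}$ are independent copies of $Z$ and $N$ is an independent Poisson variable of mean $\nu$. It has mean $\E Z$ and variance $\E Z^2/\nu$, also when $\nu<1$.

\begin{lemma}\label{lem:sum}
\emph{(i)} For every finite sum, $\Q(\sum_iF_i)\le\sqrt2\sum_i\Q(F_i)$.

\emph{(ii)} If $\Q(F)<w$, then $F(x_0)$ has an unbiased estimator with variance at most $\eps^2$ and cost at most $1+w^2V(x_0)^2\eps^{-2}$.
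\end{lemma}

\begin{proof}
(i) Take $(M_i,B_i)$-estimators $Z_i$ of the nonzero $F_i$. Choose $i$ with probability $q_i$ proportional to $\sqrt{M_i/B_i}$ and return $Z_i/q_i$. This gives $M=\sum M_i/q_i$ and $B=1+\sum q_iB_i\le2\sum q_iB_i$, so that $MB\le2(\sum\sqrt{M_iB_i})^2$.

(ii) Take the $\nu$-average with $\nu=MV(x_0)^2\eps^{-2}$.
\end{proof}

Standard MLMC uses the estimators $g(X^\ell_t(x))$ and $g(X^\ell_t(x))-g(X^{\ell-1}_t(x))$. For $t\ge1$ they give
\begin{equation}\label{eq:standard}
\Q(v_t^\ell)\le C\sqrt t\,2^{\ell/2},\qquad
\Q(v^\ell_t-v^{\ell-1}_t)\le C\sqrt t\,e^{\Lambda t}\,2^{(1/2-p)\ell}.
\end{equation}
We shall replace $e^{\Lambda t}$ by a power of $t$.

\subsection{Mixing without contraction}

We consider three conditions of increasing strength. In each of them $\lambda>0$, and $t\in\N_0$ is arbitrary.
\begin{itemize}
\item[\textbf{M1}] $|u_t(x)-\pi(g)|\le Ae^{-\lambda t}V(x)$ for $x=x_0$.
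\item[\textbf{M2}] The same bound holds for every $x\in E$.
\item[\textbf{M3}] Condition \textbf{M2} holds, and $\Lip(u_t)\le Ae^{-\lambda t}$.
\end{itemize}
All three concern only the law of the exact process. Condition \textbf{M3} holds, with a suitable constant, if $\int\rho(x,y)\pi(dy)\le CV(x)$ and $P$ has a spectral gap in the $1$-Wasserstein distance:
\begin{equation}\label{eq:gap}
W_1\big(P^t(x,\cdot),P^t(y,\cdot)\big)\le Ce^{-\lambda t}\rho(x,y).
\end{equation}
Inequality \eqref{eq:gap} says that good couplings exist. It provides no way to simulate them, and we shall not need one.

Together, \textbf{H1} and \textbf{M3} imply
\begin{equation}\label{eq:key}
\|u_s(X^\ell_t(x))-u_s(X_t(x))\|\le Ce^{\Lambda t-\lambda s}2^{-p\ell}V(x),\qquad s\ge0,\ t\ge1 .
\end{equation}
The Lipschitz bound in \textbf{M3} will be used only through \eqref{eq:key}. The following consequence is standard.

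\begin{lemma}[Bias]\label{lem:bias}
Under \textbf{H0} and \eqref{eq:key}, $|v^\ell_t-u_t|\le C2^{-p\ell}V$ for all $t$ and $\ell$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:tele}
P_\ell^t-P_k^t=\sum_{s=0}^{t-1}P_\ell^{t-s-1}(P_\ell-P_k)P_k^s .
\end{equation}
Apply this to $g$ with $k=\infty$. By \eqref{eq:key}, $|(P_\ell-P)u_s|\le Ce^{-\lambda s}2^{-p\ell}V$. Now use \textbf{H0} and sum over $s$.
\end{proof}

\subsection{Splitting in time}

The next lemma is the basic step of the algorithm. Its point is that the cost of the first part of a simulation is multiplied only by the second moment of a conditional expectation.

\begin{lemma}[Splitting]\label{lem:split}
Suppose that, given $x$, a random element $\mathcal Y$ can be sampled at cost at most $B_0$, where $B_0\ge1$. Suppose that, given $\mathcal Y$, independent copies of each of the random variables $Z_1,\dots,Z_n$, $n\le3$, can be sampled at costs at most $B_1,\dots,B_n$. Put $D=\sum_i\E[Z_i\,|\,\mathcal Y]$, and assume that
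\[
\|D\|\le\delta V(x),\qquad \E Z_i^2\le M_iV(x)^2 .
\]
Then $F(x)=\E D$ satisfies $\Q(F)\le4\delta\sqrt{B_0}+2\sum_i\sqrt{M_iB_i}$.
\end{lemma}

\begin{proof}
Sample $\mathcal Y$, and return the sum of conditionally independent $\nu_i$-averages of the $Z_i$, where $\nu_i=M_i/\delta^2$. The conditional mean is $D$ and the conditional variance is $\sum_i\E[Z_i^2|\mathcal Y]/\nu_i$. Hence the second moment is at most $4\delta^2V(x)^2$. The cost is at most $B_0+3+\sum_i\nu_iB_i$. Therefore $\Q(F)^2\le16\delta^2B_0+4\sum_iM_iB_i$.
\end{proof}

\section{MLMC with recursive splitting}\label{sec:alg}

\subsection{Description of the algorithm}

We construct an unbiased estimator $\Delta(t,k,\ell;x)$ of $v^\ell_t(x)-v^k_t(x)$, for $k<\ell$, by recursion on $t$. Put
\[
\theta=\frac{2\Lambda}{2\Lambda+\lambda},\qquad t_*=\frac2{1-\theta}.
\]
For $t\ge t_*$ we divide the horizon into a first part of length $r=t-s$ and a second part of length $s=\lceil\theta t\rceil$. Then
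\begin{equation}\label{eq:rs}
\theta t\le s\le\tfrac{1+\theta}2\,t,\qquad \Lambda r\le\lambda s/2 .
\end{equation}
Thus mixing during the second part outweighs separation during the first. With $Y=X^\ell_r(x)$ and $Y'=X^k_r(x)$, driven by the same inputs, the Markov property gives $v^\ell_t-v^k_t=F_1+F_2$, where
\[
F_1(x)=\E\big[v^\ell_s(Y)-v^\ell_s(Y')\big],\qquad
F_2(x)=\E\big[(v^\ell_s-v^k_s)(Y')\big].
\]
In the following algorithm, the selection probabilities and the intensities $\nu_i$ are those of Lemmas \ref{lem:sum} and \ref{lem:split}, computed from the bounds in the proof of Proposition \ref{prop:level}.

\begin{algo}[The estimator $\Delta(t,k,\ell;x)$]\label{alg}\mbox{}
\begin{enumerate}
\item Let $G=1$ if $t<t_*$, and $G=\lceil\lambda s\rceil$ otherwise. Divide $[k,\ell]$ into $\lceil(\ell-k)/G\rceil$ consecutive intervals with integer endpoints and length at most $G$. Select one at random, and call it $[k,\ell]$ from now on.
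\item If $t<t_*$, set $Z=g(X^\ell_t(x))-g(X^k_t(x))$ and go to step 5. Otherwise select $F_1$ or $F_2$ at random.
\item If $F_1$ was selected, simulate $(Y,Y')$ and put $j=\max\{0,k-\lceil3\Lambda t\rceil\}$. Let $Z$ be the sum of the conditional $\nu_i$-averages of
\[
Z_1=g(\widetilde X^j_s(Y))-g(\widetilde X^j_s(Y')),\qquad
Z_2=\Delta(s,j,\ell;Y),\qquad Z_3=-\Delta(s,j,\ell;Y').
\]
The two paths $\widetilde X^j$ in each copy of $Z_1$ share one new sequence of inputs.
\item If $F_2$ was selected, simulate $Y'$ only. Let $Z$ be the conditional $\nu$-average of $\Delta(s,k,\ell;Y')$.
\item Return $Z$ divided by the probability of the selections made in steps 1 and 2.
\end{enumerate}
\end{algo}

\subsection{Convergence analysis}

If \textbf{H1} and \eqref{eq:key} hold for some $p$, they hold for all smaller $p$. We may therefore assume that $p\le1/2$.

\begin{proposition}\label{prop:level}
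Let Assumption \ref{as:scheme} and \eqref{eq:key} hold with $p\le1/2$. Then
\[
\Q(v^\ell_t-v^{\ell-1}_t)\le Ct^c\,2^{(1/2-p)\ell}\qquad\text{for all }t,\ell\in\N .
\]
\end{proposition}

\begin{proof}
Write $\gamma_\ell=2^{(1/2-p)\ell}$. This sequence is non-decreasing, and $\gamma_0=1$. Let $\omega(t)$ be the least constant such that
\[
\Q(v^\ell_t-v^k_t)\le\omega(t)\Big\lceil\frac{\ell-k}t\Big\rceil\gamma_\ell\qquad\text{for all }0\le k<\ell<\infty .
\]
For $t<t_*$, \eqref{eq:standard} and Lemma \ref{lem:sum} give $\omega(t)\le C$. We claim that
\begin{equation}\label{eq:rec}
\omega(t)\le C\big(\sqrt t+\omega(s)\big)\qquad\text{for }t\ge t_* .
\end{equation}
By \eqref{eq:rs}, the horizon falls below $t_*$ after at most $1+C\log t$ applications of \eqref{eq:rec}. The claim thus yields $\omega(t)\le Ct^c$, which proves the proposition.

Since $G\ge\lambda\theta t$, step 1 produces at most $C\lceil(\ell-k)/t\rceil$ intervals. By Lemma \ref{lem:sum}, it is therefore enough to prove that
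\begin{equation}\label{eq:goal}
\Q(F_1)+\Q(F_2)\le C\big(\sqrt t+\omega(s)\big)\gamma_\ell\qquad\text{when }\ell-k\le G .
\end{equation}
In this case $\ell-k\le\ell-j\le G+\lceil3\Lambda t\rceil\le Cs$. Hence
\begin{equation}\label{eq:inner}
\Q(v^\ell_s-v^k_s)+\Q(v^\ell_s-v^j_s)\le C\omega(s)\gamma_\ell .
\end{equation}
By \textbf{H0}, an $(M,B)$-estimator started at $Y$ or $Y'$ has second moment at most $A^2MV(x)^2$.

\emph{The term $F_2$.} Apply Lemma \ref{lem:split} with $\mathcal Y=Y'$, $B_0=r2^k$ and $D=(v^\ell_s-v^k_s)(Y')$. By Lemma \ref{lem:bias} we can take $\delta=C2^{-pk}$. Then $\delta\sqrt{B_0}\le C\sqrt t\,\gamma_k$, and \eqref{eq:inner} gives the required bound on $\Q(F_2)$.

\emph{The term $F_1$.} Apply Lemma \ref{lem:split} with $\mathcal Y=(Y,Y')$, $B_0=2r2^\ell$, and the variables of step 3. Their conditional means are
\[
v^j_s(Y)-v^j_s(Y'),\qquad(v^\ell_s-v^j_s)(Y),\qquad-(v^\ell_s-v^j_s)(Y'),
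\]
so $D=v^\ell_s(Y)-v^\ell_s(Y')$. By Lemma \ref{lem:bias} and \eqref{eq:key},
\begin{align*}
\|D\|&\le\|(v^\ell_s-u_s)(Y)\|+\|(v^\ell_s-u_s)(Y')\|+\|u_s(Y)-u_s(Y')\|\\
&\le C\big(2^{-p\ell}+e^{\Lambda r-\lambda s}2^{-pk}\big)V(x).
\end{align*}
Here $e^{\Lambda r-\lambda s}\le e^{-\lambda s/2}$ by \eqref{eq:rs}, while $2^{p(\ell-k)}\le2^{G/2}\le\sqrt2\,e^{\lambda s/2}$. We can thus take $\delta=C2^{-p\ell}$, and $\delta\sqrt{B_0}\le C\sqrt t\,\gamma_\ell$.

The contributions of $Z_2$ and $Z_3$ are bounded by \eqref{eq:inner}. For $Z_1$ we have $B_1=4s2^j$, and \textbf{H0}--\textbf{H2} allow
\[
M_1=C\min\{1,\,e^{2\Lambda t}2^{-2pk}\}.
\]
If $j=0$, the first bound gives $M_1B_1\le Ct$. If $j>0$, then $2^j\le2^{k-3\Lambda t}\le2^ke^{-2\Lambda t}$, and the second bound gives $M_1B_1\le Ct\gamma_k^2$. This proves \eqref{eq:goal}.
\end{proof}

We can now state the main result.

\begin{theorem}\label{th:main}
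Let Assumption \ref{as:scheme} and \textbf{M3} hold. For every $\eps\in(0,e^{-1})$ there is an estimator of $\pi(g)$ with RMSE at most $\eps$ and cost at most
\[
C\,\eps^{-\max\{2,\,1/p\}}\,|\log\eps|^{c}.
\]
The constants depend only on $A,\Lambda,\lambda,p$ and $V(x_0)$. The same conclusion holds with \textbf{M3} replaced by \textbf{M1} and \eqref{eq:key}, the constants then depending also on the one in \eqref{eq:key}.
\end{theorem}

\begin{proof}
Assume that $p\le1/2$. By \textbf{M1} and Lemma \ref{lem:bias}, we can choose $T\le C|\log\eps|$ and $L$ with $2^{pL}\le C/\eps$ so that $|v^L_T(x_0)-\pi(g)|\le\eps/2$. Write $v^L_T=v^0_T+\sum_{\ell=1}^L(v^\ell_T-v^{\ell-1}_T)$. Lemma \ref{lem:sum}(i), \eqref{eq:standard} and Proposition \ref{prop:level} give
\[
\Q(v^L_T)\le CT^c(L+1)2^{(1/2-p)L}.
\]
By Lemma \ref{lem:sum}(ii), the variance $\eps^2/4$ is attained at cost $C\eps^{-2}T^{2c}(L+1)^22^{(1-2p)L}$. Finally, $2^{(1-2p)L}\le C\eps^{2-1/p}$.
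\end{proof}

\begin{remark}
Suppose that $p<1/2$ and that the scheme has weak order $\alpha>p$ uniformly in time. Then we may take $2^{\alpha L}\le C/\eps$, and the exponent improves to $2+(1-2p)/\alpha$. This is again the exponent of the finite time complexity theorem \cite{Giles}.
\end{remark}

\begin{remark}
Weighted spectral gaps are also covered. Suppose that
\[
|u_s(x)-u_s(y)|\le Ae^{-\lambda s}(V(x)+V(y))\rho(x,y),
\]
and that \textbf{H0} and \textbf{H1} hold with $L^4$ norms. Then the Cauchy--Schwarz inequality gives \eqref{eq:key} with $V^2$ in place of $V$, and under \textbf{M1} and \textbf{H2} the theorem applies with this weight.
\end{remark}

\subsection{Dependence on the mixing time}

The power $c$ in Theorem \ref{th:main} deteriorates as $\lambda\to0$. For slowly mixing processes it is better to run the recursion over levels rather than over time. This needs neither \textbf{H2} nor any decay of $\Lip(u_t)$.

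\begin{theorem}\label{th:poly}
Let $T\in\N$. Assume that \textbf{H0} holds and $\Lip(u_t)\le A$ for $t\le T$, and that \textbf{H1} holds for $t=1$ with $p=1/2$. Then for all $J\in\N$ and $\eps\in(0,1)$, the value $u_T(x_0)$ can be estimated with RMSE at most $\eps$ at cost at most
\[
(CT)^{2J+4}\,\big(V(x_0)/\eps\big)^{2+\frac2{J+1}},
\]
where $C$ depends only on $A$ and $\Lambda$.
\end{theorem}

\begin{proof}
The proof of Lemma \ref{lem:bias} now gives
\begin{equation}\label{eq:biasT}
|v^\ell_t-u_t|\le CT2^{-\ell/2}V,\qquad t\le T .
\end{equation}
Fix $m\in\N$, and put $w_i=\max_{0\le t\le T}\Q(v_t^{(i+1)m})$. By \eqref{eq:standard}, $w_0\le C\sqrt T2^{m/2}$.

Let $i\ge1$, $k=im$ and $\ell=k+m$. By \eqref{eq:tele}, $v^\ell_t(x)-v^k_t(x)$ is a sum of at most $T$ terms $\E D$, where $D=v^k_s(Y)-v^k_s(Y')$. The pair $(Y,Y')$ is obtained by running level $\ell$ from $x$ for $t-s-1$ units of time, and then applying $\Phi_\ell$ and $\Phi_k$ with a common input. This costs at most $2T2^\ell$. By \textbf{H0} and \textbf{H1}, $\|\rho(Y,Y')\|\le C2^{-k/2}V(x)$. Together with \eqref{eq:biasT} and $\Lip(u_s)\le A$, this gives $\|D\|\le CT2^{-k/2}V(x)$.

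Apply Lemma \ref{lem:split} to each term, with estimators of $v^k_s(Y)$ and $-v^k_s(Y')$ as the variables $Z_1$ and $Z_2$. Lemma \ref{lem:sum} then yields
\[
w_i\le CT\big(T^{3/2}2^{m/2}+w_{i-1}\big).
\]
Hence $w_J^2\le(CT)^{2J+3}2^m$. Choose the least $m$ for which the right side of \eqref{eq:biasT}, with $\ell=(J+1)m$, is at most $\eps/2$ at $x_0$. Then $2^m\le2(CTV(x_0)/\eps)^{2/(J+1)}$, and Lemma \ref{lem:sum}(ii) completes the proof.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The Euler scheme for Lipschitz coefficients}

\begin{corollary}\label{cor:euler}
Let $b$ and $\sigma$ in \eqref{eq:sde} be globally Lipschitz on $\R^d$, and suppose that
\[
2\langle x,b(x)\rangle+|\sigma(x)|^2\le c_1-c_2|x|^2
\]
with $c_2>0$, where $|\sigma|$ is the Frobenius norm. If \eqref{eq:gap} holds, then for every Lipschitz $g$ the Euler scheme yields an estimator of $\pi(g)$ with RMSE $\eps$ and cost $\mathcal O(\eps^{-2}|\log\eps|^c)$.
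\end{corollary}

\begin{proof}
Take $V(x)^2=1+|x|^2$. If $h_0$ is small, an Euler step $x\mapsto x'$ of size $h\le h_0$ satisfies
\[
\E|x'|^2\le|x|^2+h(c_1-c_2|x|^2)+h^2|b(x)|^2\le(1-c_2h/2)|x|^2+Ch .
\]
This gives \textbf{H0} for the scheme. It\^o's formula gives it for the SDE, and shows that $\pi$ has a finite second moment. Conditions \textbf{H1}, with $p=1/2$, and \textbf{H2} are the usual mean square error and stability estimates \cite{KP}. Condition \textbf{M3} follows from \eqref{eq:gap}.
\end{proof}

Nothing is assumed about the rank of $\sigma$. The number of Euler steps depends on $d$ only through the constants in the hypotheses.

\subsection{Hypoelliptic diffusions}

Consider $dX_t=f_0(X_t)\,dt+\sum_{i=1}^mf_i(X_t)\circ dW^i_t$ on the torus $\mathbb T^d$, with smooth vector fields. Suppose that $f_1,\dots,f_m$ and their iterated brackets span $\R^d$ at every point. By H\"ormander's theorem and the strong maximum principle \cite{Bony,Hor}, $P$ has a smooth, strictly positive density on $\mathbb T^d\times\mathbb T^d$.

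Doeblin's theorem gives \textbf{M2} with $V=1$. Smoothness of the density gives $\Lip(Pf)\le C\sup|f|$, and taking $f=u_{t-1}-\pi(g)$ yields \textbf{M3}. The Euler scheme for the It\^o form satisfies Assumption \ref{as:scheme} with $p=1/2$. Hence $\pi(g)$ can be computed at cost $\mathcal O(\eps^{-2}|\log\eps|^c)$ for every Lipschitz $g$. The drift is arbitrary, and $m$ may be much smaller than $d$.

\section{MLMC for SGLD without concavity}\label{sec:sgld}

Let $\pi(dx)\propto e^{U(x)}dx$, which is invariant for $dX_t=\nabla U(X_t)dt+\sqrt2\,dW_t$. SGLD \cite{WT} is the recursion
\begin{equation}\label{eq:sgld}
y_{i+1}=y_i+h\,b(y_i,\tau_i)+\sqrt2\,(W_{(i+1)h}-W_{ih}),\qquad \E\, b(y,\tau_i)=\nabla U(y),
\end{equation}
where the minibatches $\tau_i$ are i.i.d.\ and independent of $W$. Their size does not depend on $h$. An input $\xi$ consists of a Brownian path on a unit interval and a sequence of minibatches.

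\begin{corollary}\label{cor:sgld}
\emph{(i)} Suppose that $\|b(0,\tau)\|<\infty$ and $\|b(x,\tau)-b(y,\tau)\|\le\bar L|x-y|$. Suppose also that, for some $m,R>0$,
\[
\langle\nabla U(x)-\nabla U(y),x-y\rangle\le-m|x-y|^2\qquad\text{whenever }|x-y|\ge R .
\]
Then for Lipschitz $g$, $\pi(g)$ can be estimated with RMSE $\eps$ using $\mathcal O(\eps^{-2}|\log\eps|^c)$ stochastic gradients.

\emph{(ii)} Suppose only that $U$ is bounded above, $\Lip(\nabla U)\le1$ and $\|b(x,\tau)-\nabla U(x)\|\le\varsigma$. Let $|g|\le1$ and $\Lip(g)\le1$, and let $T\in\N$ satisfy $|u_T(x_0)-\pi(g)|\le\eps/2$. Put $V_0^2=\sup U-U(x_0)+T(d+\varsigma^2)$. Then for every $J\in\N$, $\pi(g)$ can be estimated with RMSE $\eps<1$ using at most $(CT)^{2J+4}(V_0/\eps)^{2+2/(J+1)}$ stochastic gradients in expectation, where $C$ is an absolute constant.
\end{corollary}

\begin{proof}
We begin with \textbf{H0}. In case (i), take $V^2=1+|x|^2$ and argue as in Corollary \ref{cor:euler}. In case (ii), take $h_0=1$, $H=\sup U-U$ and $V^2=H+T(d+\varsigma^2)$. Since $\nabla U$ is $1$-Lipschitz, we have $|\nabla U|^2\le2H$, and one step of \eqref{eq:sgld} from $y$ satisfies
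\[
\E H(y')\le H(y)-h|\nabla U(y)|^2+\tfrac12\big(h^2|\nabla U(y)|^2+h^2\varsigma^2+2hd\big)\le H(y)+h(d+\varsigma^2).
\]
Thus $P_\ell^tV^2\le2V^2$ for $t\le T$. The bound passes to the SDE by Fatou's lemma, applied to the Euler scheme with exact gradients.

In both cases the error $e_n=y_n-X_{nh}$, with $y_0=X_0=x$, satisfies
\begin{align*}
e_n={}&h\sum_{i<n}\big(\nabla U(y_i)-\nabla U(X_{ih})\big)
+\sum_{i<n}\int_{ih}^{(i+1)h}\big(\nabla U(X_{ih})-\nabla U(X_r)\big)\,dr\\
&+h\sum_{i<n}\big(b(y_i,\tau_i)-\nabla U(y_i)\big).
\end{align*}
Let $nh\le1$. The second sum has norm at most $C\sqrt h\,V(x)$, because the same bound holds for $\|X_r-X_{ih}\|$. The third sum has orthogonal terms and obeys this bound too. The discrete Gronwall lemma gives \textbf{H1} for $t=1$ with $p=1/2$.

In case (i), a step with a common minibatch multiplies $L^2$ distances by at most $1+\bar Lh$, which gives \textbf{H2}. Eberle \cite{Eberle} proved that \eqref{eq:gap} holds for SDEs with constant invertible diffusion matrix and a Lipschitz drift satisfying the displayed condition in (i). So Theorem \ref{th:main} applies.

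In case (ii), let $X$ start at $x$, and put $Y_r=X_r+(1-r)(y-x)$ for $r\in[0,1]$. Then $Y_0=y$ and $Y_1=X_1$, and the drift of $Y$ differs from $\nabla U(Y_r)$ by at most $2|x-y|$. By Girsanov's theorem, the relative entropy of $P(x,\cdot)$ with respect to $P(y,\cdot)$ is at most $|x-y|^2$. Since $|u_{t-1}|\le1$, Pinsker's inequality gives $\Lip(u_t)\le\sqrt2$ for all $t\ge1$. So Theorem \ref{th:poly} applies.
\end{proof}

\begin{remark}
For drifts as in (i), the bound of \cite{MMS} is $\eps^{-3+\min\{1,\alpha\}/2}|\log\eps|$ when the gradient noise has variance $\mathcal O(h^\alpha)$. It gives no gain for a fixed batch size. If the noise has sub-exponential tails, Chen, Chewi, Daskalakis and Rakhlin \cite{CCDR} draw a $\delta$-accurate sample at cost polylogarithmic in $1/\delta$, so averaging such samples is already efficient. They also show that with a variance bound alone, a sample costs at least of order $1/\delta$. Corollary \ref{cor:sgld} needs only second moments.
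\end{remark}

\section{Optimality}\label{sec:lower}

A \emph{black-box algorithm} stores states and inputs without inspecting them. Initially it holds $x_0$. It may draw a new input, form $\Phi_\ell(x,\xi)$ from any stored state and any stored input at cost $2^\ell$, and read $g$ at a stored state at cost one. It may be adaptive and randomised, and all other computation is free. The estimators of this paper, and the coupling algorithm of \cite{GMSVZ}, are of this type. Methods that use the particular form of an SDE need not be, and the bounds below do not restrict them.

Fix $A\ge4$ and $\Lambda,\lambda,p>0$. For $i=1,2,3$, consider all problems that satisfy Assumption \ref{as:scheme}, condition \textbf{M}$i$ and $V(x_0)\le A$. Let $\mathcal C_i(\eps)$ be the infimum of the worst case cost over the black-box algorithms with RMSE at most $\eps$ on this class.

Each lower bound uses two problems with $\pi(g)=\pm4\eps$. Take an admissible algorithm of worst case cost $\mathcal C$, and stop it before it exceeds the budget $\mathcal B=16\,\mathcal C$. By the inequalities of Chebyshev and Markov, the sign of its output identifies the problem with probability at least $7/8$. The two laws of its observations are therefore at total variation distance at least $3/4$.

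\subsection{The optimal exponents}

\begin{theorem}\label{th:exp}
The limit $\beta_i=\lim_{\eps\to0}\log\mathcal C_i(\eps)/|\log\eps|$ exists for $i=1,2,3$, and
\[
\beta_1=\max\Big\{2,\frac1p\Big\}+\frac{\Lambda}{p\lambda},\qquad
\beta_2=\max\Big\{2,\frac1p+\frac{\Lambda}{p\lambda}\Big\},\qquad
\beta_3=\max\Big\{2,\frac1p\Big\}.
\]
\end{theorem}

For $p=1$, the exponent $\beta_1$ is the one obtained in \cite{FG} for standard MLMC. So if mixing is known only from one starting point, standard MLMC already has the best exponent.

\begin{proof}
\emph{Upper bounds.} For $\beta_3$, use Theorem \ref{th:main}. Under \textbf{M2}, conditions \textbf{H0}--\textbf{H2} give
\[
\|u_s(X^\ell_t(x))-u_s(X_t(x))\|\le C\min\{e^{\Lambda(s+t)}2^{-p\ell},\,e^{-\lambda s}\}V(x).
\]
Let $0<\vartheta<\lambda/(\lambda+\Lambda)$, and bound the minimum by the geometric mean with weights $\vartheta$ and $1-\vartheta$. This gives \eqref{eq:key} with order $\vartheta p$ and rate $(1-\vartheta)\lambda-\vartheta\Lambda>0$. Theorem \ref{th:main} yields the exponent $\max\{2,1/(\vartheta p)\}$, which tends to $\beta_2$ as $\vartheta$ increases.

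Under \textbf{M1}, take $T=\lambda^{-1}|\log\eps|+\mathcal O(1)$. Use standard MLMC on levels $\ell_0,\dots,L$, where $2^{p\ell_0}\asymp e^{\Lambda T}$ and $2^{p(L-\ell_0)}\asymp1/\eps$. The bias is $\mathcal O(\eps)$ by \textbf{H1}, and \eqref{eq:standard} and Lemma \ref{lem:sum} give the exponent $\beta_1$.

\emph{Lower bounds.} For $R\le1$ and $T\in\N_0$, let $E$ consist of the registers $z=(z_0,\dots,z_T)\in[-R,R]^{T+1}$. Put
\[
\rho(z,z')=\max_se^{-\Lambda s}|z_s-z'_s|,\qquad g(z)=z_0,\qquad V=1,\qquad x_0=0 .
\]
The exact step is $z\mapsto(z_1,\dots,z_T,\xi)$, where $|\xi|\le R$. Level $\ell$ does the same if $2^\ell>n:=(Re^{-\Lambda T})^{-1/p}$, and otherwise it inserts $0$ in place of $\xi$. Assumption \ref{as:scheme} holds. Moreover, $u_t(z)=z_t$ for $t\le T$, and $u_t=\pi(g)=\E\xi$ for $t>T$. Put $T_\eps=\lfloor\lambda^{-1}\log(1/(4\eps))\rfloor$.

First let $R=4\eps$, and let $\xi$ be the constant $4\eps$ or $-4\eps$. The two problems cannot be distinguished without a call of cost greater than $n$, so $\mathcal B\ge n$. They satisfy \textbf{M3} if $T=0$, and \textbf{M2} if $T=T_\eps$. This gives the lower bounds $1/p$ and $1/p+\Lambda/(p\lambda)$ for the respective exponents.

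Next let $R=1$, and let $\xi$ be a random sign of mean $4\eps$ or $-4\eps$. At most $\mathcal B/n$ signs affect the observations, and each contributes $\mathcal O(\eps^2)$ to the relative entropy. By Pinsker's inequality, $\mathcal B\ge cn\eps^{-2}$. These problems satisfy \textbf{M3} if $T=0$, and \textbf{M1} if $T=T_\eps$. This gives the lower bounds $2$ and $2+\Lambda/(p\lambda)$. Since $\mathcal C_1\ge\mathcal C_2\ge\mathcal C_3$, the proof is complete.
\end{proof}

\subsection{The logarithmic factor}

With a contracting coupling and $p>1/2$, the method of \cite{GMSVZ} has cost $\mathcal O(\eps^{-2})$. A spectral gap alone does not give this.

\begin{theorem}\label{th:log}
Let $p\ge1/2$ and $\Lambda>2p\lambda$. There are constants $0<c'\le c$ such that, for all sufficiently small $\eps$,
\[
\eps^{-2}|\log\eps|^{c'}\le\mathcal C_3(\eps)\le\eps^{-2}|\log\eps|^{c}.
\]
\end{theorem}

\begin{proof}
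The upper bound is Theorem \ref{th:main}. For the lower bound we pass a signal through $K\asymp\log|\log\eps|$ stages. At each stage, half of it is visible only on expensive levels.

\emph{Step 1: parameters.} For an integer $q\ge2$, put $t_0=0$, $n_0=1$ and
\[
t_k=q^k,\quad n_k=e^{\Lambda(t_k-t_{k-1})/p}\quad(k\ge1),\qquad
a_k=e^{-\lambda t_k},\quad a'_k=e^{-(\lambda+\Lambda)t_k}\quad(k\ge0).
\]
Fix $q$ so large that $a_{k+1}\le a_k'/4$ for all $k\ge0$, and $\eta:=(1-1/q)\Lambda/p-2\lambda>0$. Then
\begin{equation}\label{eq:an}
a_k^2n_k\ge e^{\eta t_k},\qquad k\ge0 .
\end{equation}
Let $K$ be the largest integer with $4\eps\le a_{K+1}$, and let $T=t_K$. For small $\eps$ we have $K\ge1$ and $q^K\asymp|\log\eps|$.

\emph{Step 2: the two problems.} A state is a register $(z_0,\dots,z_T)$ whose entries are words or blanks. Each entry has a \emph{value}. A blank has value $0$, and $x_0$ consists of blanks. The empty word has value $4\eps$ in one problem and $-4\eps$ in the other. In one step, every entry moves down by one position, and the empty word arrives at position $T$. Entries change only as follows.
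\begin{itemize}
\item A word of value $v$ arriving at position $t_k$, $k\ge1$, is extended by a letter $(\iota,\zeta,\zeta')$ with independent components. The label $\iota$ is uniform on $\{1,\dots,N\}$, and $\zeta,\zeta'$ are random signs with means $v/(2a_k)$ and $v/(2a'_k)$. If $2^\ell\le n_k$, level $\ell$ writes $0$ in place of $\zeta'$. The new value is $a_k\zeta+a_k'\zeta'$.
\item A word of value $v$ arriving at position $0$ is extended by a random sign of mean $v$, which is its new value.
\end{itemize}
An input $\xi$ contains separate independent random variables for each of the finitely many words, and the letters are generated from these. Say that a word has \emph{height} $k$ if its next extension occurs at $t_k$. Its value then satisfies $|v|\le2a_{k+1}$, so the means of $\zeta$ and $\zeta'$ lie in $[-1/4,1/4]$. The space $E$ consists of the registers in which each entry is blank or is a word that can occur at its position. Let $V=1$, and let $g(z)$ be the value of $z_0$.

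Define the distance between different entries at position $s$ to be $1$, with one exception. If $t_{k-1}<s\le t_k$ and two words differ only in the component $\zeta'$ of their last letter, their distance is $e^{-\Lambda(s-t_{k-1})}$. Let $\rho$ be the maximum of these distances over the positions. It is an ultrametric. A step with a common input multiplies $\rho$ by at most $e^\Lambda$. Writing $0$ for $\zeta'$ causes an error $n_k^{-p}\le2^{-p\ell}$. Hence \textbf{H1} and \textbf{H2} hold, and \textbf{H0} is clear.

Under the exact dynamics the value of an entry is a martingale. So $u_s(z)$ is the value of $z_s$ for $s\le T$, and $u_s=\pi(g)=\pm4\eps$ for $s>T$. For $t_{k-1}<s\le t_k$, the values at position $s$ are bounded in modulus by $2a_k\le2e^{-\lambda s}$. In the exceptional case they differ by at most $2a'_k\le2e^{-\lambda s}e^{-\Lambda(s-t_{k-1})}$. Thus \textbf{M3} holds with $A=4$.

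\emph{Step 3: the observations.} The calls of the algorithm generate a tree of words, rooted at the empty word, whose shape the algorithm knows. For a node of positive height, each input determines one letter. This letter gives at most two children: a coarse one, with $\zeta'$ erased, and a fine one.

At most $K\mathcal B$ labels are generated. For large $N$ they are all distinct with probability at least $7/8$. As long as they are distinct, different nodes are different words and use independent randomness. We may therefore pass to the model in which different nodes always use independent randomness. The total variation distance between the two problems remains at least $1/2$.

We also give the algorithm extra information: when a fine child is first created at position $t_i$, we reveal the sign $\zeta$ of its last letter. Call this an observation of type $i$. A final sign read through $g$ is an observation of type $0$. Blanks and repeated readings carry no information and are ignored. There are at most $\mathcal B/n_i$ observations of type $i$.

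\emph{Step 4: the information in one observation.} Fix a node of height $k$ and a possible sequence of observations among its descendants, the last one being of type $i$. Let $f(v)$ be the conditional probability of the last outcome given the earlier ones, when the node is assigned the value $v$, $|v|\le2a_{k+1}$. We claim that
\begin{equation}\label{eq:info}
|(\log f)'(v)|\le\kappa_{k,i}:=\frac2{a_i}\Big(\frac8{15}\Big)^{k-i}.
\end{equation}
For $k=0$ we have $f(v)=(1\pm v)/2$ with $|v|\le1/2$, and the claim holds.

Let $k\ge1$. Given $v$, different letters attached to the node are independent, together with their descendants. So only the letter to which the last observation belongs matters. If its sign $\zeta$ has been revealed and the observation lies below the coarse child, then $f$ is constant. In every other case exactly one unknown sign of this letter is relevant. It is $\zeta$ if $\zeta$ was not revealed earlier, and $\zeta'$ otherwise. Put $a=a_k$ or $a=a_k'$ accordingly.

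Let $y(v)$ be the log-odds of the relevant sign given the earlier observations. By Bayes' formula, it equals $\log\frac{1+v/(2a)}{1-v/(2a)}$ plus a term that does not depend on $v$. Since $|v|/(2a)\le1/4$, we get $|y'|\le16/(15a)$. Write $\phi(y)=1/(1+e^{-y})$. If the last observation is $\zeta$ itself, then $i=k$ and $f=\phi(\pm y)$, so $|(\log f)'|\le|y'|\le\kappa_{k,k}$.

Otherwise $f=\phi(y)f_++(1-\phi(y))f_-$, where $f_\pm$ are the corresponding conditional probabilities for the child when the sign equals $\pm1$. They do not depend on $v$. The two values of the child differ by $2a$, so $|\log(f_+/f_-)|\le2a\kappa_{k-1,i}$ by induction. Differentiation gives
\[
(\log f)'=y'\,\big[\phi\big(y+\log(f_+/f_-)\big)-\phi(y)\big].
\]
As $\Lip(\phi)=1/4$, its modulus is at most $\frac{16}{15a}\cdot\frac14\cdot2a\kappa_{k-1,i}=\kappa_{k,i}$. This proves \eqref{eq:info}.

\emph{Step 5: conclusion.} Given its internal randomness, the choices of the algorithm are functions of its earlier observations. So \eqref{eq:info}, applied at the root, bounds the modulus of the conditional log-likelihood ratio of each observation of type $i$ by $8\eps\kappa_{K,i}$. By Hoeffding's lemma, a log-likelihood ratio bounded in modulus by $x$ gives relative entropy at most $x^2/2$. Pinsker's inequality, the chain rule and \eqref{eq:an} now yield
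\[
\frac12\le32\,\eps^2\sum_{i=0}^K\frac{\mathcal B}{n_i}\,\kappa_{K,i}^2
\le128\,\eps^2\mathcal B\Big(\frac8{15}\Big)^{2K}\sum_{i\ge0}\Big(\frac{15}8\Big)^{2i}e^{-\eta t_i}.
\]
The series converges, so $\mathcal B\ge c\,\eps^{-2}(15/8)^{2K}$. Since $q^K\asymp|\log\eps|$, the lower bound holds for every $c'<2\log(15/8)/\log q$.
\end{proof}

The best power of the logarithm, as a function of the constants in the hypotheses, remains open.

\end{document}
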